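\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Large Subgraphs of the Cube with Given Order\\ and Maximal Spectral Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an additive error that tends to zero, the largest spectral radius of an induced subgraph of the $d$-cube with $e^{-L}2^d$ vertices, where $L\to\infty$ and $L\le\sqrt d$. The value is asymptotically attained by a Hamming ball in $\min(d,L^3/18)$ coordinates. It follows that the Gaussian Faber--Krahn inequality holds on all cubes with a loss of $(3+o(1))/L$, and that $3$ is best possible. We also show that the Hamming ball of radius $d/2-j$ is not a maximizer for $1\le j\le(1-\varepsilon)(3d^2/2)^{1/3}$ and large $d$, and that its deficit vanishes to leading order from $j=(3d^2/2)^{1/3}$ on.
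\\[1ex]
\emph{Keywords:} spectral radius, Perron vector, hypercube, Hamming ball, Faber--Krahn inequality, logarithmic Sobolev inequality
\end{abstract}

\section{Introduction}

Let $Q_d$ be the graph on $\{-1,1\}^d$ in which two vertices are adjacent if they differ in one coordinate, and let $A$ be its adjacency matrix. For a nonempty set $S$ of vertices, $\lambda(S)$ is the spectral radius of the subgraph induced by $S$. A nonnegative unit eigenvector for $\lambda(S)$, extended by zero, is a \emph{Perron vector} of $S$. We put
\[
\nu(S)=d-\lambda(S),\qquad L(S)=\log(2^d/|S|).
\]
Thus $\nu(S)$ is the first Dirichlet eigenvalue of $S$. Neither number changes when $S$ is replaced by $S\times Q_k$.

How large can $\lambda(S)$ be when $|S|$ is given? This \emph{Faber--Krahn problem} for the cube was raised by Friedman and Tillich \cite{FT} in connection with bounds for codes, and by Fink, see \cite{BLL,YW}. Samorodnitsky \cite{Sam} proved that Hamming balls minimize $\nu$ up to a factor $1+o(1)$ when $L$ exceeds $\sqrt d$ by a polylogarithmic factor. He asked for the minimum, and for the best sets, in the case of larger sets. Avni and Samorodnitsky \cite{AvS} extended the approximate optimality of balls to all $L\to\infty$. Bollob\'as, Lee and Letzter \cite{BLL} showed that balls of fixed radius are exactly optimal in large dimension, and expected the same for most radii sufficiently smaller than $d/2$. Very close to $d/2$ subcubes are known to be better. For $L\le\sqrt d$ the lower bound of \cite{Sam} for $\nu$ is $L+O(1)$, whereas balls have $\nu=L+\Theta(L^{1/3})$.

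Here we close this gap up to $o(1)$. The answer is precise enough to show that balls are \emph{not} optimal at any density between $1/2$ and $\exp(-(1-\varepsilon)(18d)^{1/3})$.

Section~\ref{sec:results} contains the results and Section~\ref{sec:proofs} the proofs. As in B{\i}y{\i}ko\u{g}lu and Leydold \cite{BL}, an extremal graph is compared with rearrangements of itself by means of its own Perron vector. This makes the vector monotone, and further comparisons force it to be well behaved. We can then cut the cube into monotone paths and solve the problem on each path. Section~\ref{sec:remarks} says what is left undecided.

\section{Order and Largest Eigenvalue}
\label{sec:results}

Let $\gamma$ be the standard Gaussian density and $\ell(b)=-\log\int_b^\infty\gamma$. Let $e(b)$ be the lowest Dirichlet eigenvalue of
\[
-2\,\frac{d^2}{dy^2}+\frac{y^2}{2}-1\qquad\text{on }(b,\infty),
\]
and define $M$ by $M(\ell(b))=e(b)$. By a theorem of Ehrhard \cite{Eh}, which we do not use, $M(L)$ is twice the least Dirichlet eigenvalue of the Ornstein--Uhlenbeck operator on a set of Gaussian measure $e^{-L}$. If $-\kappa=-2.338\ldots$ is the largest zero of the Airy function, then
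\begin{equation}\label{eq:M}
M(L)=L+\kappa(4L)^{1/3}-\tfrac12\log(4\pi L)-1+O(L^{-1/3}).
\end{equation}
Let $\lambda^*(d,m)$ be the maximum of $\lambda(S)$ over all $S\subseteq Q_d$ with $|S|=m$.

\begin{thm}\label{thm:main}
Let $L=\log(2^d/m)$ satisfy $1\le L\le\sqrt d$, and let $n=\min(d,L^3/18)$. Then, with an absolute implied constant,
\[
d-\lambda^*(d,m)=M(L)+\frac{L^2}{6n}-\sqrt{\frac{2L}{n}}+O\Bigl(L^{-1/200}\,\frac{L^2}{n}\Bigr).
\]
As $L\to\infty$, this value is attained, within the error term, by a set $B\times Q_{d-n'}$ with at most $m$ vertices, where $B$ is a Hamming ball in dimension $n'=(1+o(1))n$.
\end{thm}

Note that $L^2/n=\max(L^2/d,18/L)$ is bounded. The theorem contains an inequality that does not depend on the dimension.

\begin{cor}\label{cor:free}
Every subset $S$ of a cube with $L=L(S)\ge1$ satisfies
\[
\nu(S)\ge M(L)-3/L-O(L^{-1-1/200}),
\]
and the constant $3$ cannot be lowered.
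\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} to $S\times Q_k$ with $k$ large. Then $n=L^3/18$, and the two middle terms are $3/L$ and $-6/L$.
\end{proof}

For Hamming balls we obtain a transition at an explicit radius.

\begin{thm}\label{thm:balls}
Let $B\subseteq Q_d$ be a Hamming ball of radius $d/2-j$.
\begin{enumerate}
\item[(i)] If $j/\sqrt d\to\infty$ and $j=O(d^{2/3})$, then
\[
\lambda^*(d,|B|)-\lambda(B)=\frac{3d}{2j^2}\left(\Bigl(1-\frac{2j^3}{3d^2}\Bigr)_+^2+o(1)\right).
\]
\item[(ii)] For every $\varepsilon>0$ and all large $d$ we have $\lambda(B)<\lambda^*(d,|B|)$ whenever $1\le j\le(1-\varepsilon)(3d^2/2)^{1/3}$.
\end{enumerate}
\end{thm}

\section{Proof of the Theorems}
\label{sec:proofs}

By the Rayleigh--Ritz theorem, $\nu(S)$ is the minimum of
$\langle(d-A)f,f\rangle=\sum_{xy}(f(x)-f(y))^2$
over unit vectors supported in $S$, where the sum runs over the edges of $Q_d$. For edge weights $c_{xy}$ and functions $p,u$ we have the \emph{ground state identity}
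\begin{multline}\label{eq:gs}
\sum_{xy}c_{xy}\bigl(p(x)u(x)-p(y)u(y)\bigr)^2
=\sum_{xy}c_{xy}\,p(x)p(y)\bigl(u(x)-u(y)\bigr)^2\\
+\sum_x u(x)^2p(x)\sum_{y\sim x}c_{xy}\bigl(p(x)-p(y)\bigr).
\end{multline}

Let $x^i$ be $x$ with coordinate $i$ flipped, and $|\nabla H|^2(x)=\sum_i(H(x)-H(x^i))^2$. A probability measure on $Q_d$ has \emph{Poincar\'e constant} $P$ if $\Var H\le P\,\E|\nabla H|^2$ for all $H$. Product measures have Poincar\'e constant $1$. We write $\Ent G=\E G\log G-\E G\log\E G$ and, for a product measure $\mu$,
\[
\cE_\mu(g)=\sum_{xy}\sqrt{\mu(x)\mu(y)}\,(g(x)-g(y))^2 .
\]
The following facts are standard.

\begin{prop}[\cite{DS,AiS}]\label{prop:std}
\begin{enumerate}
\item[(a)] $\Ent$ is convex. On a product space it is at most the sum of the expected entropies in the single coordinates. If $G\ge0$ and $\E G=1$, then $\E GH\le\Ent G+\log\E e^H$.
\item[(b)] On two points with masses $p\le1/2$ and $1-p$ we have $\Ent g^2\le c_p(g(1)-g(-1))^2$, where $c_p\le\sqrt{p(1-p)}$ and $c_p=O(p\log(1/p))$. Hence $\Ent_\mu g^2\le\cE_\mu(g)$ for product measures, and $\nu(S)\ge L(S)$.
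\item[(c)] Under a measure with Poincar\'e constant $1$, a linear form whose coefficient vector has norm $1$ deviates from its mean by more than $t$ with probability $O(e^{-ct})$, where $c>0$ is absolute.
\end{enumerate}
\end{prop}

The first lemma is an analogue of the switching step of \cite{BL} for parallel edges. In this form it appears in \cite{BLL}.

\begin{lem}[Switching]\label{lem:switch}
The values of any $f\ge0$ can be permuted so that $f$ becomes increasing in every coordinate and $\langle Af,f\rangle$ does not decrease.
\end{lem}
\begin{proof}
On every edge in direction $i$ put the larger value at the upper end. These edges contribute as before. The other edges come in parallel pairs, and the contribution of a pair is unchanged or grows by a product of two nonnegative differences. Do this for $i=1,\dots,d$. Monotonicity in earlier directions is kept, since maxima and minima of increasing functions are increasing.
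\end{proof}

Next we need a discrete analogue of a stability theorem of Fathi, Indrei and Ledoux \cite{FIL}.

\begin{lem}[Stability]\label{lem:stab}
Let $\mu$ be a product measure with means in $[-\frac12,\frac12]$, and let $F\mu$ be a probability measure with Poincar\'e constant $P\ge1$. Then
\[
\cE_\mu(\sqrt F)=O\Bigl(P\bigl(\cE_\mu(\sqrt F)-\Ent_\mu F\bigr)+|\E_{F\mu}x-\E_\mu x|^2\Bigr).
\]
\end{lem}
\begin{proof}
Let $X\sim\mu$, and obtain $X'$ by flipping each coordinate independently with probability $1/3$. Write $F=F_i(1+q_i\hat x_i)$, where $\hat x_i$ is the standardized coordinate and $F_i,q_i$ do not depend on $x_i$. Put
\[
\psi_i(q)=\Ent(1+q\hat X_i),\quad \tilde\psi_i(q)=\Ent\E[1+q\hat X_i\mid X_i'],\quad
G_i=\frac{\E[F_iq_i\mid X']}{\E[F_i\mid X']}.
\]
The law of $X'$ and the law of $X$ given $X'$ are product measures. So Proposition~\ref{prop:std}(a) gives
\[
\Ent F=\E\Ent(F\mid X')+\Ent\E[F\mid X']
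\le\sum_i\E F_i\bigl(\psi_i(q_i)-\tilde\psi_i(q_i)+\tilde\psi_i(G_i)\bigr).
\]
Here $\sum_i\E F_i\psi_i(q_i)\le\cE_\mu(\sqrt F)$, and $\tilde\psi_i''$ is bounded below by a positive constant. Thus $\sum_i\E F(q_i-G_i)^2=O(\delta)$, where $\delta=\cE_\mu(\sqrt F)-\Ent F$. We could replace $F_i$ by $F$ because $q_i-G_i$ does not involve coordinate $i$.

Let $H_i=\E[G_i\mid X]$. Then $\sum_i\E F\bigl((q_i-H_i)^2+\Var(G_i\mid X)\bigr)=O(\delta)$. Given $X=x$, the difference $H_i(x^j)-H_i(x)$ is the covariance of $G_i$ with a bounded likelihood ratio that depends on $X_j'$ only. Bessel's inequality gives $|\nabla H_i|^2=O(\Var(G_i\mid X))$. By the Poincar\'e inequality, $\sum_i\Var_{F\mu}q_i=O(P\delta)$. Finally, $\E_{F\mu}q_i=\E_{F\mu}\hat x_i$ and $\cE_\mu(\sqrt F)=O(\sum_i\E_{F\mu}q_i^2)$.
\end{proof}

Let $\varphi_b>0$ be the eigenfunction for $e(b)$ with $\int\varphi_b^2=1$.

\begin{lem}[Half-lines]\label{lem:line}
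For $b\ge1/5$ we have $e(b)=b^2/2+O(b^{2/3})$, $b<e'(b)=b+O(b^{-1/3})$ and $e''(b)=O(1)$. The spectral gap is at least a constant times $b^{2/3}$, and
\[
\varphi_b=O(b^{1/6}),\qquad \varphi_b'=O(b^{1/2}),\qquad
\frac{\varphi_b'}{\varphi_b}(y)=O\Bigl(y+\frac1{y-b}\Bigr).
\]
Moreover \eqref{eq:M} holds, $M'(L)=1+O(L^{-2/3})$ and $M''(L)=O(1/L)$.
\end{lem}
\begin{proof}
The substitution $y=b+b^{-1/3}x$ turns the operator into
\[
b^2/2-1+b^{2/3}\bigl(-2\partial_x^2+x+b^{-4/3}x^2/2\bigr).
\]
The eigenvalues of the bracket are at least those of $-2\partial_x^2+x$. The Airy function as a test function shows that the lowest is $2^{1/3}\kappa+O(b^{-4/3})$. This gives $e(b)$ and the gap (by continuity for bounded $b$). It also shows that $\int\varphi_b'^2$, $b\int(y-b)\varphi_b^2$ and $\int(y-b)^2\varphi_b^2$ are $O(b^{2/3})$, whence $\varphi_b^2=O(b^{1/3})$. Perturbation theory gives $e'=\int y\varphi_b^2$ and bounds $|e''-1|$ by $2\int(y-b)^2\varphi_b^2$ divided by the gap.

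The function $2\varphi_b'^2-(y^2/2-1-e)\varphi_b^2$ has derivative $-y\varphi_b^2$, and $|\varphi_b'|$ decreases beyond the turning point. Hence $2\max\varphi_b'^2=2\varphi_b'(b)^2=e'$. The quotient $p=\varphi_b'/\varphi_b$ solves $p'=O(y^2)-p^2$. If it violated the stated bound, it would blow up inside $(b,\infty)$. The claims on $M$ follow from $\ell(b)=b^2/2+\log(b\sqrt{2\pi})+O(b^{-2})$, $\ell'=b+O(1/b)$ and $\ell''=O(1)$.
\end{proof}

We use the following error bound twice. If $U$ is linear on an interval of length $l$, and $\Phi,\Phi',\Phi''$ are $O(C)$ there, then the trapezoidal rule for $\int\Phi U^2$ has error
\begin{equation}\label{eq:trap}
O\bigl(Cl^3(\max U^2+U'^2)\bigr).
\end{equation}

\begin{lem}[Balls]\label{lem:ball}
Let $n$ be large, let $B\subseteq Q_n$ be a ball of radius $r$, and suppose that $b=(n-2r-2)/\sqrt n$ lies in $[\frac14,10n^{1/4}]$. With $\vartheta=b^3(\log n)^6/n$,
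\begin{align}
L(B)&=\ell(b+n^{-1/2})+\frac{b^4}{12n}+O(\vartheta),\label{eq:ballL}\\
\nu(B)&=M(L(B))+\frac{b^4}{24n}-\frac{e'(b)}{\sqrt n}+O(\vartheta).\label{eq:ballnu}
\end{align}
For $1\le L\le\sqrt n$ there is such a ball, in a dimension between $n-O(n^{2/3})$ and $n$, with $L\le L(B)\le L+O(\vartheta)$.
\end{lem}
\begin{proof}
Put $y_k=(n-2k)/\sqrt n$, so that $y_{r+1}=b$. For $b\le y_k\le b+2\log n$ Stirling's formula gives $2^{-n}\binom nk=2n^{-1/2}\gamma(y_k)\exp(-b^4/(12n)+O(\vartheta))$. By log-concavity the layers with larger $y_k$ form a fraction $O(1/n)$ of $B$. The midpoint rule now yields \eqref{eq:ballL}.

The Perron vector is constant on layers. For such vectors, with norm $u_k$ on layer $k$ and $u_{r+1}=0$, the form of $n-A$ is
\[
\sum_k\beta_k(u_k-u_{k+1})^2+\sum_kV_ku_k^2,
\]
where $\beta_k=\sqrt{(k+1)(n-k)}$ and $V_k=n-\beta_k-\beta_{k-1}$ increases with $y_k$. In the above range $\beta_k=\frac n2(1+O(y_k^2/n))$ and $V_k=y_k^2/2-1+b^4/(8n)+O(\vartheta)$. Up to these errors, $2n^{-1/2}$ times the form is $\int2U'^2$ plus the trapezoidal sum for $\int(y^2/2-1+b^4/(8n))U^2$, where $U$ interpolates $u$ linearly.

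If $u$ is the unit ground state and $\chi$ is any multiplier, then the form at $\chi u$ exceeds $\nu(B)\|\chi u\|^2$ by $\sum\beta_k(\chi_k-\chi_{k+1})^2u_ku_{k+1}$. The analogous identity holds for $\varphi_b$. With $\chi=e^{y-b}$ it gives $\int e^{2(y-b)}\varphi_b^2=O(b^{2/3})$. Thus cutting $\varphi_b$ off between $b+\log n$ and $b+2\log n$ changes its Rayleigh quotient by $O(\vartheta)$. Sampling the result at the $y_k$ gives $\nu(B)\le e(b)+b^4/(8n)+O(\vartheta)$.

The same cutoff now applies to $u$, whose kinetic energy is $O(b^{2/3})$. Interpolation and \eqref{eq:trap}, with $\Phi=y^2/2-1-e(b)$, give the reverse inequality. Together with \eqref{eq:ballL} and Lemma~\ref{lem:line} this is \eqref{eq:ballnu}.

For the last claim take the least radius with $L(B)\le L$. Then $L-L(B)=O(b/\sqrt n+\vartheta)$. Replace $(n,r)$ repeatedly by $(n-2,r-1)$. By \eqref{eq:ballL} one step changes $L(B)$ by $O(\vartheta)$, while $n^{2/3}$ steps raise it by an amount of order $b^2n^{-1/3}$, which is more than enough. Stop as soon as $L(B)\ge L$.
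\end{proof}

The core of the paper is the following lower bound.

\begin{prop}\label{prop:core}
Fix $C_0$. Let $f$ be an increasing Perron vector of its support $S$, and let $L=L(S)$ be large. Assume that $\nu(S)\le L+C_0L^{1/3}$, that the measure $f^2$ has Poincar\'e constant $1$, and that $a_i=\E_{f^2}x_i\le C_0L^{-1/6}$ for all $i$. Then for some $\omega\ge d^{-1/2}$,
\[
\nu(S)\ge M(L)+\frac{L^2\omega^2}{6}-\sqrt{2L}\,\omega-O\bigl(L^{-1/200}(L^2\omega^2+1/L)\bigr).
\]
\end{prop}

We keep these hypotheses until the proposition is proved. The idea is that of a needle decomposition \cite{KLS}. On each path of a random family we compare $f$ with the ground state of a half-line. Uneven use of the paths can gain at most an entropy, and the energy left over on the paths pays for it.

\medskip\noindent\emph{A product measure.}
If $a_i=0$, then $f$ does not depend on $x_i$, and we delete this coordinate. Write $a_i=\tanh(zw_i)$ with $z>0$, $w_i>0$ and $\sum w_i^2=1$. Let $\mu$ be the product measure with means $a_i$, and put
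\[
g=f/\sqrt\mu,\qquad s(x)=\sum w_i(x_i-a_i),\qquad \omega=\Bigl(\sum w_i^4\Bigr)^{1/2}.
\]
Then $\omega\ge d^{-1/2}$ and $\sum w_i^3\le\omega\le\max w_i$. Let
\[
h(a)=1-\sqrt{1-a^2},\qquad k(a)=\tfrac{1+a}2\log(1+a)+\tfrac{1-a}2\log(1-a),
\]
and $K=\sum k(a_i)$. Comparing second derivatives gives $h(a)-k(a)\ge a^4/24$. We have $\mu(x)=2^{-d}e^{K+zs(x)}$, and \eqref{eq:gs} with $p=\sqrt\mu$ gives
\begin{equation}\label{eq:tilt}
\nu(S)=\sum h(a_i)+\cE_\mu(g).
\end{equation}
The relative entropy of $f^2$ with respect to the uniform measure is $K+\Ent_\mu g^2\ge L$. Hence $\sum a_i^4$ and $\cE_\mu(g)-\Ent_\mu g^2$ are $O(L^{1/3})$. Lemma~\ref{lem:stab} now shows that $\cE_\mu(g)=O(L^{1/3})$, and so
\begin{equation}\label{eq:apriori}
\cE_\mu(g),\ K-L,\ z^2/2-L,\ \E_{f^2}z|s|\ =\ O(z^{2/3}),\qquad \max w_i=O(z^{-4/3}).
\end{equation}
For the bound on $z|s|$ apply Proposition~\ref{prop:std}(a) with $G=g^2$ and $H=\one_S(zs)_-$, and use $\E_\mu\one_Se^{-zs}=e^{K-L}$ and $\E_{f^2}s=0$.

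Fix the parameters
\[
T=z^{0.001},\quad \eta=z^{-0.01},\quad \zeta=T^4(\omega+z^2\omega^2)+z^{-10},\quad \cN_0=z^4\omega^2+z^{-2}.
\]
As $z\omega\le\cN_0$, \emph{each of $z^{0.99}\omega$, $z^{3.99}\omega^2$, $z^{-2.01}$ and $z^{0.9}\zeta$ is $O(\eta\cN_0)$}. We use this without further mention. A quantity is \emph{tiny} if it is $O(z^{-N})$ for every $N$. By Proposition~\ref{prop:std}(c), $|s|\le T/20$ off a set of tiny measure under $f^2$ and under $\mu$. In the same sense, a given form $\sum O(w_i^2)(x_i-a_i)$ is $O(T\omega)$.

\medskip\noindent\emph{A random chain.}
For real $t$ let $\mu_t=e^{ts-\Lambda(t)}\mu$ be the product probability measure with means $a_i(t)=\tanh((z+t)w_i)$. Let $X(t)$ be the process with independent coordinates in which $X_i$ jumps once, from $-1$ to $1$, at rate $w_i(1+a_i(t))$. Then $X(t)\sim\mu_t$, and the process runs through a maximal chain of the cube. Its law is $\PP$, and $\E$ refers to $\PP$. Put
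\[
R(s)=e^{\Theta(s)}=\int_{-T}^Te^{ts-\Lambda(t)}dt,\qquad \pi_s(t)=\frac{e^{ts-\Lambda(t)}}{R(s)}\quad(|t|\le T).
\]
The derivatives of $\Theta$ are the cumulants of $\pi_s$, so $\Theta^{(j)}=O(T^j)$ for $j=1,2,3$. The function $\Lambda$ is convex, and $\Lambda''=1+O(z^2\omega^2)$ on $[-T,T]$. Hence for $|s|\le2T/3$,
\begin{equation}\label{eq:R}
R\gamma=1+O(\zeta),\qquad\Theta'=s+O(\zeta),\qquad\Theta''=1+O(\zeta),
\end{equation}
and the times $|t|>T$ would add only a tiny fraction to $R(s)$.

The chain uses the edge $xx^i$ with probability $J_{xx^i}=\int_{\mathbb R}w_i(1-a_i(t)x_i)\mu_t(x)\,dt$. Let $c_{xy}$ be the geometric mean of $\mu R(s)$ at $x$ and at $y$. For $|s(x)|\le T/2$ we get, up to a tiny relative error,
\begin{equation}\label{eq:J}
J_{xx^i}=w_i\,\mu(x)R(s)\bigl(1-a_ix_i+O(Tw_i)\bigr),\qquad J_{xx^i}\le w_i\,c_{xx^i}.
\end{equation}
For the inequality take the geometric mean of the two expressions for the integrand, at $x$ and at $x^i$, and apply Cauchy--Schwarz.

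Let $u=g/\sqrt{R(s)}$. Write $\cI(u)=\sum_{xy}c_{xy}(u(x)-u(y))^2$, and $\cI_i(u)$ for the part in direction $i$. By \eqref{eq:gs} and Taylor's formula, $\cE_\mu(g)-\cI(u)$ is the $f^2$-mean of
\[
\Theta'\sum_iw_i\cosh(zw_i)(x_i-a_i)-\bigl(\Theta''+\tfrac12\Theta'^2\bigr)\sum_iw_i^2e^{-zw_ix_i}+O(T^3\omega).
\]
The first sum is $s$ plus a centered linear form of norm $O(z^{2/3}\omega)$. The second is $1+O(z^2\omega^2)$ plus a centered linear form of norm $O(\omega)$. Therefore
\begin{equation}\label{eq:EI}
\cE_\mu(g)=\cI(u)+\E_{f^2}(s^2/2-1)+O(\eta\cN_0),\qquad\cI(u)=O(z^{2/3}).
\end{equation}

From now on, integrals in $t$ are over $[-T,T]$, and functions on the cube are evaluated at $X(t)$. Put
\[
W=\int u^2\,dt,\qquad F(x)=\E[W\mid X(-T)=x]>0 .
\]
Then $\E W=1$. The measure $\PP^*=W\PP$ can be sampled as follows: draw $X\sim f^2$, then $\tau\sim\pi_{s(X)}$, and then the process conditioned on $X(\tau)=X$.

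Let $Y(x)=\sum w_i^2x_i$ and $\bar Y=\sum w_i^2a_i\le z\omega$. Call the chain \emph{typical} if $s(X(T))>T/2$ and $|Y(X(t))-\bar Y|\le T^2\omega$ for all $|t|\le T$.

\begin{lem}\label{lem:typical}
Atypical chains have tiny probability under $\PP$ and under $\PP^*$.
\end{lem}
\begin{proof}
Condition on $\tau$ and $X(\tau)$, with $\tau=0$ in the case of $\PP$. Up to tiny probability, $|\tau|,|s|\le T/10$ and $|Y-\bar Y|\le T\omega$ there. The coordinates are still independent, and $X_i$ jumps during $[-T,T]$ with probability $O(Tw_i)$. So the total increase of $Y$ is a sum of independent terms in $[0,2\omega]$ with mean $O(T\omega)$. The increase of $s$ during $[\tau,T]$ is a sum of independent terms in $[0,1]$ with mean $(1+o(1))(T-\tau)$. Apply Chernoff's bound to both.
\end{proof}

Place each vertex $x$ of the chain at the point $y=z+s(x)$ of the real line. An edge in direction $i$ becomes an interval of length $2w_i$. Since $f$ is increasing, the chain never leaves $S$ after entering it. Let $b$ be the position of its last vertex outside $S$, truncated to $[z-T/3,z+T/3]$. Call the chain \emph{good} if it is typical and $b<z+T/3$. The other chains have tiny $\PP^*$-probability.

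\begin{lem}[Volume]\label{lem:vol}
There is a number $L_*=L+z^2/2-K-\bar Y+O(\zeta)$ such that $Z=L_*-\ell(b)$ satisfies $\E[e^Z\one_{\rm good}]\le1$.
\end{lem}
\begin{proof}
On a good chain, all but a tiny fraction of $\int_b^\infty\gamma$ comes from edges whose upper end $x$ lies in $S$ and has $|s(x)|\le T/2$ and $Y(x)\le\bar Y+T^2\omega$. Such an edge in direction $i$ contributes $2w_i\gamma(z+s)(1+a_i+O(z^2w_i^2+Tw_i))$. By \eqref{eq:J} and \eqref{eq:R}, the expected contribution of the edges with a given upper end $x$ is at most
\[
\mu(x)R(s)\gamma(z+s)\Bigl(\sum_iw_i^2(1+x_i)+O(\zeta)\Bigr)\le2^{-d}e^{K-z^2/2}\bigl(1+\bar Y+O(\zeta)\bigr).
\]
Sum over $x\in S$.
\end{proof}

Note that $M(L_*)=z^2/2+O(z^{2/3})$ and $Z=O(zT)$.

\medskip\noindent\emph{The function on a chain.}
Choose $O(1)$-Lipschitz functions $\chi,\hat\chi\ge0$ of $s$ with $\chi^2+\hat\chi^2=1$, $\chi=1$ for $|s|\le T/8$, and $\chi=0$ for $|s|\ge T/4$. Put $v=\chi u$ and $\hat v=\hat\chi u$. Expanding the squares shows that $\cI_i(v)+\cI_i(\hat v)-\cI_i(u)$ is a tiny multiple of $w_i^2$. Let $U(y)$ be the linear interpolation of $v$ along the chain. It has compact support and vanishes for $y\le b$. By \eqref{eq:J},
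\begin{equation}\label{eq:kin}
\E\int2U'^2dy\le\cI(v)+\text{tiny}=O(z^{2/3}).
\end{equation}
Define
\[
\widetilde W=\int U^2dy,\qquad\cQ=\int\bigl(2U'^2+(y^2/2-1-e(b))U^2\bigr)dy\ge0 .
\]
The excess energy $\cQ$ will control the deviation of $U'$ from a slope that is known in advance. Let $\epsilon=\eta/z$, $c=\min\bigl(1,\sqrt{F(X(-T))}\bigr)$, $p=\varphi_{b-\epsilon}'/\varphi_{b-\epsilon}$, and
\[
\cA(y)=c\varphi_b'+p\,(U-c\varphi_b)\qquad(y\ge b).
\]
For $|t|\le T$ let $\alpha^\circ_t$ be the value of $\cA$ at the position of $X(t)$ if $|s|\le T/3$, and $0$ otherwise. While $X(t)\notin S$, we use the current position in place of $b$. Thus $\alpha^\circ$ is adapted, and it is computed with the true $b$ just before every jump that ends in $S$. Put $\alpha=\chi\alpha^\circ$. By Lemma~\ref{lem:line},
\begin{equation}\label{eq:alpha}
\alpha=O\bigl((u+cz^{1/6})/\epsilon\bigr),\qquad\text{and }\alpha=O(z^{1/2})\text{ outside }S.
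\end{equation}

Let $D_iu=u(x^i)-u(x)$ if $x_i=-1$, and $D_iu=0$ otherwise. Let $\one_i$ indicate that $x_i=-1$ and $x^i\in S$. Define
\begin{gather*}
\xi_i=D_iu-2w_i\alpha\one_i,\qquad\cD_i=\E\int\xi_i^2dt,\qquad\cD=\sum\cD_i,\\
\cZ=\E[W\min(Z^2,|Z|)],\qquad\cN=\cN_0+\cD+\cZ+\Ent W .
\end{gather*}
Observe that $\E\int(D_iu)^2dt=(1+O(\eta))\cI_i(u)$, and likewise for $v$ and $\hat v$. All remaining errors will be $O(\eta\cN)$.

\begin{lem}\label{lem:alpha}
We have $\E\int\alpha^2\one_S\,dt=O(z^{2/3}+\cD)$, $\E\int\alpha^2dt=O(zT+\cD)$, and
\begin{equation}\label{eq:key}
\sum_i(z^{0.1}w_i+z^2w_i^2)\,\cI_i(u)=O(\eta\cN).
\end{equation}
\end{lem}
\begin{proof}
Let $N_i=\E\int4w_i^2\alpha^2\one_i\,dt$. Then $\sum N_i=O(z^{2/3}+\cD)$ by \eqref{eq:EI}. At the points of $S$ on a typical chain, $\sum4w_i^2\one_i=2(1-Y)\ge1$. Atypical chains contribute a tiny amount by \eqref{eq:alpha} and Lemma~\ref{lem:typical}. This proves the first bound, and \eqref{eq:alpha} gives the second. Hence $\sum w_i^2N_i=O(\omega^2(zT+\cD))$, and Cauchy--Schwarz gives $\sum w_iN_i=O(\omega z^{1/6}T(z^{2/3}+\cD))$. Now \eqref{eq:key} follows from $\cI_i(u)=O(\cD_i+N_i)$ and $w_i=O(z^{-4/3})$.
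\end{proof}

\begin{lem}\label{lem:mass}
If $G$ is a function of $b$ with $G=O(1+|Z|)$, then $\E G\widetilde W=\E GW+O(\eta\cN)$. Moreover $\E(\widetilde W^{1/2}-c)^2=O(\cN)$.
\end{lem}
\begin{proof}
In sums over the edges of the chain, let $w$ be the weight of the direction, $v$ the value at the lower end, and $\Delta v$ the increment. Put $W'=\sum2wv^2$. Then $\widetilde W-W'=O(\sum wv|\Delta v|+\sum w(\Delta v)^2)$.

The process $Gv$ is adapted, since $b$ is known once $v\ne0$. The jump rates are at most $2w_i$, so $\E\sum w^3G^2v^2=O(\omega^2(1+zT\cZ))$. Also $\E\sum(\Delta v)^2/w=O(z^{2/3})$ by \eqref{eq:kin}. Cauchy--Schwarz and \eqref{eq:key} give
\[
\E|G||\widetilde W-W'|=O\Bigl(\omega z^{1/3}\sqrt{1+zT\cZ}+zT\sum w_i^2\cI_i(v)\Bigr)=O(\eta\cN).
\]
Jumps at times $|t|>T$ contribute a tiny amount to $\E W'$. The rest of $W'$ has compensator $\int v^2\rho\,dt$, where $\rho=\sum w_i^2(1-x_i)(1+a_i(t))\le4$. Off a set of tiny $f^2$-measure, $\rho=1+O(\zeta)$ and $v=u$. Thus $\E GW'=\E GW+O(\zeta(1+\cZ))$, which proves the first claim.

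Stop when $\int_{-T}^tu^2$ reaches $4$, or at time $T$, and let $N$ be the compensated sum from $-T$ up to this time. Then
\[
\E N^2=O(\omega\,\E\max U^2)=O(\omega z^{1/3}),
\]
because $\max U^2\le2\|U\|_2\|U'\|_2$ and $\E\widetilde W=O(1)$ by \eqref{eq:J}. By the preceding estimates, $\widetilde W-\min(W,4)-N$ has $L^1$-norm $O(\E(W-4)_++\eta\cN)$. Each of $\E(W-4)_+$, $\E(\min(W,4)-1)^2$ and $\E(c-1)^2$ is $O(\Ent W)$. As $(\sqrt x-1)^2\le\min(|x-1|,(x-1)^2)$, the second claim follows.
\end{proof}

\begin{lem}[Energy]\label{lem:energy}
With $\beta=M'(L_*)$,
\[
\cE_\mu(g)+z^2/2-M(L_*)\ge\cD-\beta\,\E WZ-O(\eta\cN).
\]
\end{lem}
\begin{proof}
Let $\Phi(y)=y^2/2-1-M(L_*)$. It is $O(zT)$ on the support of $U$, and $\E_{f^2}|\Phi(z+s)|=O(z^{2/3})$ by \eqref{eq:apriori}. By \eqref{eq:trap}, the trapezoidal rule computes $\E\int\Phi U^2$ with error $O(zT(\omega^2+\sum w_i^2\cI_i(v)))=O(\eta\cN)$. By \eqref{eq:J} the expected trapezoidal sum is
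\[
\sum_x\Phi v^2\sum_iw_iJ_{xx^i}=\E_{f^2}\Bigl[\Phi\chi^2\Bigl(1-\sum w_i^2a_ix_i+O(\zeta)\Bigr)\Bigr]=\E_{f^2}\Phi+O(\zeta z^{2/3}).
\]
Since $\E_{f^2}s=0$, it follows from \eqref{eq:EI} and \eqref{eq:kin} that
\[
\cE_\mu(g)+z^2/2-M(L_*)\ge\cI(\hat v)+\E\cQ+\E\bigl[(e(b)-M(L_*))\widetilde W\bigr]-O(\eta\cN).
\]
Here $e(b)-M(L_*)=-\beta Z+O(Z^2/z^2)$. By Lemma~\ref{lem:mass} the last expectation is $-\beta\,\E WZ+O(\eta\cN)$. It remains to show that
\begin{equation}\label{eq:DQ}
\cD\le(1+O(\eta))\bigl(\cI(\hat v)+\E\cQ\bigr)+O(\eta\cN).
\end{equation}

Integration by parts, with $2(p'+p^2)=y^2/2-1-e(b-\epsilon)$, gives
\[
\int_b^\infty2(U'-\cA)^2=\cQ+\bigl(e(b)-e(b-\epsilon)\bigr)\|U-c\varphi_b\|_2^2 .
\]
The bracket is $O(\eta)$. By the spectral gap and $U\ge0$, the squared norm is $O(\cQ+(\widetilde W^{1/2}-c)^2)$. So the left side has mean at most $(1+O(\eta))\E\cQ+O(\eta\cN)$.

Differentiating $\cA$ gives $\cA'=p\,(U'-\cA)+O(zT(U+1))$ for $b\le y\le z+T/2$, and $p=O(1/\epsilon)$ there. Consider an edge that is traversed during $[-T,T]$, starts in $|s|\le T/3$ and ends in $S$. Integrating over this edge we get
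\begin{align*}
\frac{(\Delta v-2w\alpha^\circ)^2}{w}&\le(1+\eta)\int2(U'-\cA)^2+O\Bigl(\frac{w^2}{\eta}\int\cA'^2\Bigr)\\
&\le(1+O(\eta))\int2(U'-\cA)^2+O\bigl(z^{2.1}w^3(\max U^2+1)\bigr).
\end{align*}
The last terms have total mean $O(z^{2.1}T\omega^2)$. The jump rates on $[-T,T]$ are at least $w_i$. Hence
\[
\E\int\sum_i(D_iv-2w_i\alpha^\circ\one_i)^2dt\le(1+O(\eta))\E\cQ+O(\eta\cN).
\]
Finally $\xi_i=\chi\,(D_iv-2w_i\alpha^\circ\one_i)+\hat\chi D_i\hat v+O(w_i^2u(x^i))$. The last term occurs only for $|s|\ge T/9$ and contributes a tiny amount. Cauchy--Schwarz and $\chi^2+\hat\chi^2=1$ give \eqref{eq:DQ}.
\end{proof}

\begin{lem}[Entropy]\label{lem:entropy}
There is a constant $c_1>0$ such that, with $\sigma=c_1T^{-2}$,
\[
\Ent W\le(1-5\sigma)\cD+O(\eta\cN).
\]
\end{lem}
\begin{proof}
We have $\Ent W=\E\Ent(W\mid X(-T))+\Ent_{\mu_{-T}}F$. Given $X(-T)$, the coordinates of $X(t)$ are independent and have jumped with probabilities $O(Tw_i)$. By Proposition~\ref{prop:std}(a),(b) and \eqref{eq:key}, the first term is $O(\sum(z^{0.1}w_i+z^{-10})\cI_i(u))=O(\eta\cN)$. For the second term we apply Lemma~\ref{lem:stab} to $F\mu_{-T}$, which is the law of $X(-T)$ under $\PP^*$. It suffices to prove three statements.

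\smallskip
(1) \emph{$F\mu_{-T}$ has Poincar\'e constant $O(T^2)$.}
Given $(X,\tau)$, we obtain $X(-T)$ by lowering each coordinate equal to $1$ independently with probability $1-(1+a_i(-T))/(1+a_i(\tau))$. The derivative of this probability in $\tau$ is $O(w_i)$. For a function $H$ of $X(-T)$, let $\bar H(X,\tau)$ and $\Gamma(X,\tau)$ be the conditional means of $H$ and $|\nabla H|^2$. Then the conditional variance of $H$, as well as $(\partial_\tau\bar H)^2$ and $|\nabla\bar H|^2$, is $O(\Gamma)$.

Since $-(\log\pi_s)''\ge1/2$, the Brascamp--Lieb inequality \cite{BrL} gives $\Var_{\pi_s}\bar H\le2\int(\partial_\tau\bar H)^2\pi_s$. Flipping $x_i$ changes $\pi_s$ by a factor $1+O(Tw_i)$. So $\tilde H=\int\bar H\pi_s$ satisfies $|\nabla\tilde H|^2=O(T^2\int\Gamma\pi_s)$. Apply the Poincar\'e inequality of $f^2$ to $\tilde H$ and add the three variances.

\smallskip
(2) \emph{The means of $F\mu_{-T}$ and $\mu_{-T}$ have squared distance $O(\eta\cN_0)$.}
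We have $(1+a_i)/(1+a_i(\tau))=1-(1-a_i)w_i\tau+O(T^2w_i^2)$ and $\E^*X_i=a_i$. By the description in (1), the $i$-th means therefore differ by $O(w_i|\E^*\tau|+w_i|\Cov^*(X_i,\tau)|+T^2w_i^2)$. Here $\E^*\tau=\E_{f^2}\Theta'=O(\zeta)$. The covariance matrix of $f^2$ is bounded, so $\sum_i\Cov^*(X_i,\tau)^2=O(T^2)$. The squared distance is thus $O(\zeta^2+T^2z^{-8/3}+T^4\omega^2)$.

\smallskip
(3) \emph{$\cE_{\mu_{-T}}(\sqrt F)\le\cD+O(\eta\cN)$.}
Fix $x$, and use the Hilbert norm $\|\cdot\|^2=\E[\int(\cdot)^2dt\mid X(-T)=x]$. Sums run over the $i$ with $x_i=-1$. Put
\[
n_i=\sqrt{F(x^i)}-\sqrt{F(x)}=\|u+D_iu\|-\|u\|,\qquad B=\langle\alpha,u\rangle/\|u\| .
\]
Then $\cE_{\mu_{-T}}(\sqrt F)$ is $1+O(\eta)$ times the mean of $|n|^2=\sum n_i^2$ over $x\sim\mu_{-T}$. By \eqref{eq:alpha} and $c\le\|u\|$,
\[
|B|\le\|\alpha\one_S\|\le\|\alpha\|\le z^{1.2}\|u\| .
\]
Now use the triangle inequality and $\|u+q\|-\|u\|=\langle q,u\rangle/\|u\|+O(\|q\|^2/\|u\|)$. Where $u\ne0$, we have $\one_i=1$ unless $X_i$ has already jumped. Therefore
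\[
|n_i-2w_iB|\le\|\xi_i\|+2w_i\|\alpha\one_S\one_{X_i=1}\|+O(z^{1.2}w_i^2\|\alpha\|).
\]
On a typical chain the sum of $w_i^2$ over the coordinates that have jumped is at most $T^2\omega$. By Lemma~\ref{lem:alpha}, the squares of the last two terms have total mean
\[
O\bigl(T^2\omega(z^{2/3}+\cD)+z^{2.4}\omega^2(zT+\cD)\bigr)+\text{tiny}=O(\eta^2\cN).
\]
So the mean of $\sum(n_i-2w_iB)^2$ is at most $\cD+O(\eta\cN)$.

As $|n|^2\le\sum(n_i-2w_iB)^2+4|B\sum w_in_i|$, it remains to show that $n$ is almost orthogonal to $w$. The jump rates are $w_i(1+a_i)+O(Tw_i^2)$, so Dynkin's formula for $u^2$ reads
\[
\sum w_i(1+a_i)(2\|u\|n_i+n_i^2)=E_0+O\Bigl(T\sum w_i^2\bigl(\|u\|\|D_iu\|+\|D_iu\|^2\bigr)\Bigr),
\]
where $E_0=\E[u^2(X(T))\mid X(-T)=x]-u^2(x)$. The mean of $|E_0|$ is at most $\E_{f^2}(\pi_s(T)+\pi_s(-T))$. This is tiny, because $\pi_s(\pm T)$ is tiny for $|s|\le T/2$ and is always $O(T+|s|)$. Multiplying by $|B|/\|u\|$, we bound $|B\sum w_in_i|$ by a constant times
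\begin{multline*}
z\omega|B||n|+z^{1.2}\max w_i\,|n|^2+z^{1.2}|E_0|\\
+T\omega|B|\Bigl(\sum\|D_iu\|^2\Bigr)^{1/2}+z^{1.2}T\sum w_i^2\|D_iu\|^2 .
\end{multline*}
The first two terms are $O(\eta|n|^2+z^2\omega^2B^2/\eta)$. By Lemma~\ref{lem:alpha}, everything except $\eta|n|^2$ has mean $O(\eta\cN)$. This proves (3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
The function $\log(\sigma+(1-\sigma)e^x)-(1-\sigma)x$ is convex and has a double zero at $0$. Its second derivative is at least $\sigma/4$ on $[-1,1]$. So it is at least $\frac\sigma8\min(x^2,|x|)$. Apply Proposition~\ref{prop:std}(a) with $G=W$ and $H=\log(\sigma+(1-\sigma)e^Z\one_{\rm good})$. By Lemma~\ref{lem:vol}, $\E e^H\le1$, and hence
\[
\E WZ\le(1+2\sigma)\Ent W-\sigma\cZ/8+\text{tiny}.
\]
Since $\beta=1+O(z^{-4/3})$, Lemmas~\ref{lem:energy} and \ref{lem:entropy} give
\[
\cE_\mu(g)+z^2/2-M(L_*)\ge\tfrac{\sigma}{10}(\cD+\cZ+\Ent W)-O(\eta\cN).
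\]
As $\eta=o(\sigma)$, the right side is at least $-O(\eta\cN_0)$. Further, $z^2/2-K$ and $\bar Y$ are $O(\cN_0)$, so $M(L_*)=M(L)+z^2/2-K-\bar Y+O(\eta\cN_0)$. By \eqref{eq:tilt},
\begin{align*}
\nu(S)&\ge M(L)+\sum\bigl(h(a_i)-k(a_i)\bigr)-\bar Y-O(\eta\cN_0)\\
&\ge M(L)+z^4\omega^2/24-z\omega-O(\eta\cN_0).
\end{align*}
Finally, $z^2=2L(1+O(L^{-2/3}))$.
\end{proof}

To verify the hypotheses of Proposition~\ref{prop:core} we select a worst counterexample, in the spirit of \cite{CL}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For bounded $L$ a subcube gives the upper bound on $d-\lambda^*$. For large $L$ use the last part of Lemma~\ref{lem:ball} in dimension $\lfloor n\rfloor$, and multiply the ball by a cube. As $L^2\le n\le L^3$ and $b^2=2L+O(\log L)$, formula \eqref{eq:ballnu} gives the asserted value.

For the lower bound fix $d$ and put, for all $L>0$,
\[
\Psi(L)=\min_{\omega\ge d^{-1/2}}\Bigl(\frac{L^2\omega^2}6-\sqrt{2L}\,\omega\Bigr),\qquad
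\Delta(L)=L^{-1/200}\max\Bigl(\frac{L^2}d,\frac{18}L\Bigr).
\]
The minimum is attained at $\omega=n^{-1/2}$. We claim that, for suitable absolute constants $C_1$ and $C_2$, every nonempty proper subset $S$ satisfies $\nu(S)\ge m_0(L(S))$, where
\[
m_0(L)=M(L)+\Psi(L)-C_1L^{1/3}(L/\sqrt d-1)_+^2-C_2\Delta(L).
\]
Otherwise choose $S$ such that $m_0(L(S))-\nu(S)>0$ is maximal, and let $L=L(S)$. Then $L\le\nu(S)<m_0(L)$. Fix $C_1$ so large that this forces $L\le2\sqrt d$. It follows that $\nu(S)-L$ and $C_2\Delta(L)$ are $O(1+L^{1/3})$. Here and below the constants do not depend on $C_2$. In particular $L$ is large if $C_2$ is large, and $m_0'=1+O(L^{-2/3})$ almost everywhere on $[L-1,2L]$.

Consequently there is $\delta=O(L^{-2/3})$ such that
\begin{equation}\label{eq:compare}
\nu(S')-\nu(S)\ge(L'-L)-\delta|L'-L|\qquad\text{whenever }L'=L(S')\ge L-1 .
\end{equation}
For $L'\le2L$ this follows from the choice of $S$, and for $L'>2L$ from $\nu(S')\ge L'$. We apply \eqref{eq:compare} to three kinds of sets.

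First rearrange a Perron vector of $S$ by Lemma~\ref{lem:switch}. The support $S'$ of the new vector $f$ has $|S'|\le|S|$ and $\nu(S')\le\nu(S)$. By \eqref{eq:compare} both are equalities. So we may assume that $f$ is an increasing Perron vector with support $S$.

Next take an eigenvector for the second Dirichlet eigenvalue $\nu_2$ of $S$. Its positive and negative parts have Rayleigh quotients at most $\nu_2$, and one of them has support of size at most $|S|/2$. By \eqref{eq:compare}, $\nu_2-\nu(S)\ge1/2$. So \eqref{eq:gs} gives
\[
\tfrac12\Var_{f^2}H\le\sum_{xy}f(x)f(y)(H(x)-H(y))^2\le\tfrac12\E_{f^2}|\nabla H|^2 .
\]

Finally let $S_\pm\subseteq Q_{d-1}$ be the sections $x_i=\pm1$ of $S$. They carry the masses $p_\pm=(1\pm a_i)/2$ of $f^2$; an empty section is omitted. Splitting the Rayleigh quotient of $f$ gives $\nu(S)\ge\sum p_\pm\nu(S_\pm)+h(a_i)$. Also $L(S_\pm)\ge L-\log2$, and $\sum p_\pm(L(S_\pm)-L)\ge-k(a_i)$ by Gibbs' inequality. Applying \eqref{eq:compare} to $S_\pm\times Q_1$ yields $h(a_i)-k(a_i)\le2\delta$. Hence $a_i=O(L^{-1/6})$.

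Thus Proposition~\ref{prop:core} applies with an absolute constant $C_0$. Minimizing its bound over $\omega$ gives $\nu(S)\ge M(L)+\Psi(L)-O(\Delta(L))$. For large $C_2$ this contradicts $\nu(S)<m_0(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
(i) By Lemma~\ref{lem:ball}, $L=L(B)=(2+o(1))j^2/d=O(d^{1/3})$ and
\[
\nu(B)=M(L)+\frac{L^2}{6d}-\sqrt{\frac{2L}d}+o(1/L).
\]
Subtracting the value in Theorem~\ref{thm:main} leaves $\frac3L\bigl(1-\sqrt{L^3/(18d)}\bigr)_+^2+o(1/L)$, as claimed.

(ii) By (i) and a passage to subsequences, we may assume that $b=(2j-2)/\sqrt d$ is bounded.

Suppose that $b\ge1/2$. Then $L=L(B)\ge1$ is bounded, and $\nu(B)=M(L)+o(1)$. For a large fixed $n$, Lemma~\ref{lem:ball} provides a ball $B'$ in dimension at most $n$ with $L(B')\ge L$ and $\nu(B')\le M(L)-1/(5\sqrt n)$. Its product with a cube is better than $B$ for large $d$.

Suppose that $b<1/2$. Then $|B|>2^{d-2}$. Center $B$ at $(1,\dots,1)$. The eigenfunction $\sum x_i$ of $A$ is positive on $B$ and nonnegative on its neighbors, so $\lambda(B)\le d-2$. A subcube of dimension $d-2$ together with one adjacent vertex has larger spectral radius.
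\end{proof}

\section{Remarks}
\label{sec:remarks}

The two corrections to the Gaussian value have different sources. The eigenvalue of a ball sees the boundary at the first layer outside it, while its volume sees the boundary half a layer earlier. This gains $\sqrt{2L/n}$ and favors few coordinates. The two-point logarithmic Sobolev inequality is strict at fourth order. This costs $L^2/(6n)$ and favors many coordinates. Proposition~\ref{prop:core} shows that neither unequal weights nor a curved boundary improve the balance, the decisive inequality being $\sum w_i^3\le(\sum w_i^4)^{1/2}$.

Our results do not identify the exact maximizers. For $j=td^{2/3}$ with $t>(3/2)^{1/3}$, Theorem~\ref{thm:balls} shows only that the deficit of the ball is $o(d^{-1/3})$, a vanishing fraction of the effect of adding one layer. We conjecture that the deficit is zero there for large $d$. For a fixed density Theorem~\ref{thm:main} leaves an error $O(L^{-1-1/200})$, so the exact value in that case is not determined either.

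\end{document}
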